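\documentclass[a4paper,11pt]{article}
\usepackage[DIV=12]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sign}{sign}
\newcommand\R{\mathbb R}
\newcommand\LL{\mathcal L}
\newcommand\Lsa{\mathcal L^{\mathrm{sa}}}
\newcommand\dt{\,\mathrm dt}
\newcommand\dx{\,\mathrm dx}
\newcommand\dup[2]{\langle #1,#2\rangle}
\newcommand\Y[1]{Y^{(#1)}}
\newcommand\X[1]{X^{(#1)}}
\newcommand\GG[1]{G^{(#1)}}

\title{Dynamic Inverse Wave Problems:\\ Exact Smoothness of the Forward Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact order of differentiability of the map that sends the time-dependent operators of a second-order hyperbolic equation to its solution. Every Fr\'echet derivative costs one time derivative of the wave field, whereas two were previously needed for the first one. For measurements in $L^2$, data of finite energy suffice. One further derivative exists at no point, however smooth the nonzero source is. We also show that the tangential cone condition fails near every point, for each of the two leading operators. Finally, we obtain the same exact order of differentiability for the individual coefficients in linear elasticity and in a model from electrodynamics.
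\end{abstract}

\section{Introduction}

Newton-type methods for recovering a time-dependent density or stiffness from a wave field rely on linearizing the forward operator. We ask how smooth this operator is. A common model for such problems is
\begin{equation}\label{eq:pde}
(Cu')'+Bu'+(A+Q)u=f,\qquad u(0)=u_0,\quad (Cu')(0)=u_1,
\end{equation}
posed on $I=[0,T]$ in a Gelfand triple $V\subset H\subset V^*$. The forward operator $S$ maps the time-dependent operators $p=(A,B,C,Q)$ to $u$.

This setting is due to Gerken~\cite{Ger19}, who builds on~\cite{GG18}. If $A$ and $C$ have $k+1$ bounded time derivatives and the other data are correspondingly regular, then $u$ lies in a space $\Y k$ of functions with $k$ derivatives in $V$ and $k+1$ in $H$. His main result \cite[Theorem~2.6, Corollary~2.8]{Ger19} says that for $k\ge2$ the operator $S$ is Fr\'echet-differentiable into $\Y{k-2}$, with a locally Lipschitz derivative. We prove that for all $k\ge0$ and $-1\le j\le k$
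\begin{center}
\emph{$S$ is of class $C^{k-j}$ into $\Y j$, and at no point $k-j+1$ times differentiable.}
\end{center}
Here $\Y{-1}\subset C(I;H)$, and the highest derivatives of the operators need only be integrable. The negative half assumes only that $V\ne H$ and that $u$ is not constant in time.

For static coefficients, differentiability with a loss of time derivatives was studied in~\cite{Sto00,BSS13,KR16,KR19}. In particular, Blazek, Stolk and Symes~\cite{BSS13} obtain a loss of one derivative per order for first-order systems, and note that examples show this loss to be necessary. Our positive result is the dynamic counterpart of theirs. In the static case a source that is smooth in time and vanishes near $t=0$ gives a smooth forward operator. Our negative result shows that in the dynamic case no regularity of the source helps.

Convergence proofs for iterative regularization often assume the tangential cone condition~\cite{HNS95}
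\begin{equation}\label{eq:tcc}
\|S(\tilde q)-S(q)-\partial S(q)[\tilde q-q]\|\le\eta\,\|S(\tilde q)-S(q)\|
\end{equation}
for $q,\tilde q$ near $p$, with some $\eta<1$. It is available for lower-order terms \cite{GL17,Ger19} and, for first-order systems, on certain finite-dimensional spaces of static coefficients~\cite{ER21,EGR23}. For $A$ and $C$ it is left open in~\cite{Ger19}. We show that it fails near every point, for every $\eta<\infty$.

Our counterexamples excite a wave of high frequency by one perturbation and shift its phase by a second one. Resonant coefficients go back to~\cite{CDS79}, and phase shifts are a known obstruction to uniform continuity of solution maps~\cite{KT05}. To work at an arbitrary point, without any spatial regularity, we replace explicit solutions by Green's identity.

Section~\ref{sec:abstract} treats the abstract problem: differentiability in Section~\ref{sec:frechet}, the adjoint in Section~\ref{sec:adjoint}, optimality in Section~\ref{sec:optimal} and the cone condition in Section~\ref{sec:tcc}. Sections~\ref{sec:elastic} and~\ref{sec:maxwell} concern elasticity and electrodynamics, where the counterexamples must be built from scalar coefficients.

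\section{Abstract Inversion}\label{sec:abstract}

Let $V\subset H$ be real separable Hilbert spaces, with $V$ dense in $H$ and $\|\cdot\|_H\le\|\cdot\|_V$. The embedding need not be compact. We write $(\cdot,\cdot)$ for the inner product of $H$, $\dup\cdot\cdot$ for the pairing of $V^*$ and $V$, $\Lsa$ for spaces of self-adjoint operators, and $Jv(t)=\int_0^tv$. By $\kappa_\sigma$ we denote a standard even mollifier in time, supported in $[-\sigma,\sigma]$. Inequalities up to a constant are written $\lesssim$.

Fix an integer $k\ge0$ and $r\in[1,\infty]$. With $k_1=\max\{k,1\}$ let
\begin{align*}
\X k={}&W^{k+1,r}(I;\Lsa(V,V^*))\times W^{k_1,r}(I;\LL(H))\\
&\times W^{k+1,r}(I;\Lsa(H))\times W^{k_1,r}(I;\LL(V,H)).
\end{align*}
Let $D^{(k)}\subset\X k$ be the open set on which $A$ and $C$ are uniformly coercive. By $\|h\|_{\X{-1}}$ we mean the $L^1$-norm of the four components of $h$. For $j\ge0$ the spaces of solutions are
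\[
\Y j=C^j(I;V)\cap C^{j+1}(I;H),\qquad \Y j_0=\{J^jw: w\in\Y0,\ w(0)=0\},
\]
and $\Y{-1}=\Y{-1}_0=\{w':w\in\Y0_0\}$ carries the norm $\|Jv\|_{\Y0}$.

Right-hand sides belong to $G=L^1(I;H)+W^{1,1}(I;V^*)$. We put
\begin{align*}
|w|_t&=\max_{s\le t}\big(\|w(s)\|_V+\|w'(s)\|_H\big),\\
\|g\|_{G,t}&=\inf_{g=g_1+g_2}\Big(\|g_2(0)\|_{V^*}+\int_0^t\|g_1\|_H+\|g_2'\|_{V^*}\Big),
\end{align*}
and $\|g\|_G=\|g\|_{G,T}$. Further, $\GG{-1}=G$, and for $j\ge0$ the space $\GG j=\{J^j(y+Jg):y\in H,\ g\in G\}$ has the norm $\|y\|_H+\|g\|_G$. These spaces decrease with $j$.

Throughout we assume
\begin{equation}\label{eq:data}
f\in\GG{k-1},\quad u_0\in V,\quad u_1\in H,\qquad\text{and } u_0=u_1=0\text{ if }k\ge1.
\end{equation}
The setting of~\cite{Ger19} is contained in the case $r=\infty$.

We start with a version of the classical existence theorem~\cite[Chapter~3]{LM72}. We include the proof because we need continuity in the operators without any loss of regularity.

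\begin{lemma}\label{lem:basic}
Let $A,C$ be self-adjoint, uniformly coercive and of class $W^{1,1}$. For $w_0\in V$, $w_1\in H$ and $g\in G$ there is exactly one $w\in\Y0$ with $(Cw')'+Aw=g$, $w(0)=w_0$ and $(Cw')(0)=w_1$. Locally uniformly in $(A,C)$ it satisfies
\begin{equation}\label{eq:energy}
|w|_t\lesssim\|w_0\|_V+\|w_1\|_H+\|g\|_{G,t},
\end{equation}
and the map $(A,C)\mapsto w$ is continuous from $W^{1,1}$ to $\Y0$.
\end{lemma}

\begin{proof}
For smooth $w$, the energy $(Cw',w')+\dup{Aw}w$ has the derivative $2\dup g{w'}-(C'w',w')+\dup{A'w}w$. For each splitting $g=g_1+g_2$, Gronwall's lemma gives
\begin{equation}\label{eq:work}
|w|_t^2\lesssim|w|_0^2+\max_{s\le t}\Big|\big[\dup{g_2}w\big]_0^s+\int_0^s(g_1,w')-\dup{g_2'}w\Big|,
\end{equation}
and hence~\eqref{eq:energy}. The same holds backwards in time and for Galerkin approximations. Extend $A,C,g_2$ to $\R$ by constants and $g_1$ by zero. A weak$^*$ limit of Galerkin approximations gives $w\in L^\infty_{\rm loc}(\R;V)\cap W^{1,\infty}_{\rm loc}(\R;H)$ with $w(0)=w_0$ and $Cw'+JAw=w_1+Jg$.

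We now use Friedrichs' commutator argument~\cite{Fri44}. If $K\in W^{1,1}_{\rm loc}$ is operator-valued and $v\in L^\infty_{\rm loc}$, then $K(\kappa_\sigma*v)-\kappa_\sigma*(Kv)\to0$ in $W^{1,1}_{\rm loc}$. Indeed, its derivative is
\[
K'(t)(\kappa_\sigma*v)(t)+\int s\kappa_\sigma'(s)\,\frac{K(t)-K(t-s)}s\,v(t-s)\,\mathrm ds.
\]
The difference quotients tend to $K'$ in $L^1_{\rm loc}$, and $(\kappa_\sigma+s\kappa_\sigma')*v\to0$ boundedly at the Lebesgue points of $v$, because this kernel has integral zero.

Applying this to $Aw$ and $Cw'$, we see that $w_\sigma=\kappa_\sigma*w$ satisfies $(Cw_\sigma')'+Aw_\sigma\to g$ in $G$. By~\eqref{eq:energy}, started at a Lebesgue point of $(w,w')$, the $w_\sigma$ converge in $\Y0$. Thus $w\in\Y0$, and \eqref{eq:energy} and \eqref{eq:work} hold for $w$. Uniqueness follows by the same argument, applied to a solution with zero data that is extended by zero to $t<0$.

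Finally, let $\tilde w$ be the solution for $(\tilde A,\tilde C)$. Then
\[
\|\tilde w-w_\sigma\|_{\Y0}\lesssim\|w_0-w_\sigma(0)\|_V+\|w_1-\tilde C(0)w_\sigma'(0)\|_H+\|g-(\tilde Cw_\sigma')'-\tilde Aw_\sigma\|_G.
\]
Let first $(\tilde A,\tilde C)\to(A,C)$ and then $\sigma\to0$.
\end{proof}

We call a linear map $N:\Y0_0\to G$ a \emph{lower-order term} if $\|Nw\|_{G,t}\le\int_0^t\gamma(s)|w|_s\,\mathrm ds$ for some $\gamma\in L^1(I)$. If $R$ is the solution operator of Lemma~\ref{lem:basic} for zero initial values, then $\|(RN)^n\|\le(c\|\gamma\|_{L^1})^n/n!$. By the Neumann series, the problem with $w_0=0$ remains uniquely and boundedly solvable when $Nw$ is added to the left-hand side. Its solution is continuous in $(A,C)$ and $N\in\LL(\Y0_0,G)$ as long as $\|\gamma\|_{L^1}$ stays bounded.

After one integration, \eqref{eq:pde} reads $u(0)=u_0$ and $M_pu=u_1+Jf$, where
\[
M_pv=Cv'+J\big(Bv'+(A+Q)v\big)
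\]
is linear in $p$.

\begin{lemma}\label{lem:scale}
Let $-1\le j\le k$.
\begin{enumerate}[(i)]
\item For $p\in D^{(k)}$ there is a linear map $R_p:G\to\Y{-1}$, independent of $j$, with $R_pM_p=\mathrm{Id}$ on $\Y0_0$ and $M_pR_p=\mathrm{Id}$ on $\GG0$. It is bounded from $\GG j$ to $\Y j_0$, locally uniformly in $p$. For each $g\in\GG j$ the map $p\mapsto R_pg\in\Y j$ is continuous.
\item Let $v\in\Y{j+1}$, and let $v\in\Y j_0$ if $j\ge1$. Then $\|M_hv\|_{\GG j}\lesssim\|h\|_{\X j}\|v\|_{\Y{j+1}}$.
\item For $v\in\Y0_0$ we have $\|M_pv-Cv'\|_{C(I;V^*)}\lesssim\|v\|_{\Y{-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\Y0_0$ and $w=Jv$, integration by parts gives $M_pv=(Cw')'+Aw+N_p^{(-1)}w$ with the lower-order term
\[
N_p^{(-1)}w=(B-C')w'+Qw-J\big(B'w'+(A'+Q')w\big).
\]
This proves (iii). We define $R_pg=w'$, where $(Cw')'+Aw+N_p^{(-1)}w=g$ with zero initial values. Then $R_pM_pv=v$.

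For $j\ge0$ and $v=J^jw\in\Y j_0$ we have
\begin{gather*}
M_pv=J^j\big(Cw'+J(Aw+N_p^{(j)}w)\big),\\
N_p^{(j)}w=\big((Cv')^{(j)}-Cw'\big)'+(Bv'+Qv)^{(j)}+\big((Av)^{(j)}-Aw\big).
\end{gather*}
By Leibniz' rule, the first two terms of $N_p^{(j)}w$ are bounded in $H$ by $\gamma(t)|w|_t$, where $\|\gamma\|_{L^1}\lesssim\|p\|_{\X j}$. The third vanishes at $0$, and its derivative obeys the same bound in $V^*$. So every $N_p^{(j)}$, $j\ge-1$, is a lower-order term that is linear and continuous in $p$. The equation $M_pv=J^j(y+Jg)$ is equivalent to $(Cw')'+Aw+N_p^{(j)}w=g$ with $(Cw')(0)=y$, and (i) follows.

For $j\ge0$, claim (ii) follows from the same formula with $h=(\bar A,\bar B,\bar C,\bar Q)$ in place of $p$. Indeed, now $w\in\Y1$, so that $\bar Cw'\in W^{1,1}(I;H)$ and $\bar Aw\in W^{1,1}(I;V^*)$. For $j=0$ this does not use $v(0)=0$. For $j=-1$ the claim is immediate.
\end{proof}

Consequently $S(p)=u_0+R_p(u_1+Jf-M_pu_0)$ defines a continuous map $S:D^{(k)}\to\Y k$.

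\subsection{Fr\'echet-Differentiability}\label{sec:frechet}

Put $\Theta_p(h)=-R_pM_h$. Subtracting the equations for $p$ and $q$ yields
\begin{align}
S(q)-S(p)&=\Theta_p(q-p)S(q),\label{eq:diffS}\\
\Theta_q(h)v-\Theta_p(h)v&=\Theta_p(q-p)\Theta_q(h)v\qquad(v\in\Y1).\label{eq:diffT}
\end{align}

\begin{theorem}\label{thm:smooth}
For $0\le m\le k+1$ the map $S:D^{(k)}\to\Y{k-m}$ is $m$ times continuously Fr\'echet-differentiable, and
\[
\partial^mS(p)[h_1,\dots,h_m]=\sum_{\pi}\Theta_p(h_{\pi(1)})\cdots\Theta_p(h_{\pi(m)})S(p),
\]
where $\pi$ runs through all permutations.
\end{theorem}

\begin{proof}
Let $\mathcal Y=\Y k_0$ if $k\ge1$ and $\mathcal Y=\Y0$ if $k=0$, so that $S$ is continuous into $\mathcal Y$. For $v\in\mathcal Y$ consider
\[
\Psi_m(p_1,\dots,p_m;v)[h_1,\dots,h_m]=\Theta_{p_1}(h_1)\cdots\Theta_{p_m}(h_m)v.
\]
By Lemma~\ref{lem:scale} each factor loses one derivative. So this is an $m$-linear map into $\Y{k-m}$ of norm $\lesssim\|v\|_{\Y k}$, locally uniformly in the $p_i$.

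We claim that $\Psi_m$ is continuous in this operator norm. If $v\in\mathcal Y\cap\Y{k+1}$, then the rightmost factor maps $v$ into $\Y k_0$, by Lemma~\ref{lem:scale} with $j=k$. Hence even a product of $m+1$ factors takes $v$ into $\Y{k-m}$, and~\eqref{eq:diffT} shows that $\Psi_m(\cdot\,;v)$ is locally Lipschitz continuous. Such $v$ are dense in $\mathcal Y$, as one sees by extending and mollifying $v^{(k)}$ and correcting its value at $0$. The locally uniform bound now gives the claim.

Let $P_l(p)=\Psi_l(p,\dots,p;S(p))$, so that $P_0=S$. For $l<m$, telescoping with \eqref{eq:diffS} and~\eqref{eq:diffT} gives
\[
\big(P_l(q)-P_l(p)\big)[h_1,\dots,h_l]=\sum_{i=0}^l\Theta_p(h_1)\cdots\Theta_p(h_i)\,\Theta_p(q-p)\,\Theta_q(h_{i+1})\cdots\Theta_q(h_l)S(q).
\]
Since $\Psi_{l+1}$ is continuous, replacing $\Theta_q$ by $\Theta_p$ and $S(q)$ by $S(p)$ changes the sum by $o(\|q-p\|)\prod\|h_i\|$ in $\Y{k-l-1}\subset\Y{k-m}$. So $P_l$ is differentiable, and its derivative is the sum of the continuous maps obtained from $P_{l+1}$ by placing the new direction in each position. Induction on $l$ finishes the proof.
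\end{proof}

The case $m=2$ contains \cite[Corollary~2.8]{Ger19}. For $k=0$ and $m=1$ we obtain a $C^1$ map into $C(I;H)$ for all data of finite energy, without compatibility conditions.

\subsection{Adjoint of the Fr\'echet-Derivative}\label{sec:adjoint}

For $v,z\in\Y0$ define the form
\[
b_p(v,z)=\int_0^T-(Cv',z')+(Bv'+Qv,z)+\dup{Av}z\dt,
\]
which is linear in $p$. For smooth $z$ with $z(T)=0$ it equals $-\int\dup{M_pv}{z'}\dt$. By density, for $v,\tilde v\in\Y0$ and $\varphi\in H$,
\begin{equation}\label{eq:weak}
M_pv=\varphi+M_h\tilde v\ \Longrightarrow\ b_p(v,z)=(\varphi,z(0))+b_h(\tilde v,z)\quad\text{if } z\in\Y0,\ z(T)=0.
\end{equation}
Let $E=V\times H$ and $E_-=H\times V^*$, and write $\hat y=(y,Cy')$.

\begin{lemma}\label{lem:adjoint}
Let $p\in D^{(0)}$, $g\in L^1(I;H)$ and $s\in I$. The equation
\begin{equation}\label{eq:adjoint}
(Cy')'-(B^*y)'+(A+Q^*)y=g
\end{equation}
has exactly one solution $y\in\Y0$ with prescribed $\hat y(s)\in E$. For $v\in\Y0_0$ we have $b_p(v,y)=\int(g,v)\dt$, provided $v(T)=0$ or $\hat y(T)=0$. If $g=0$, then uniformly in $s,t\in I$
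\[
\|\hat y(t)\|_E\lesssim\|\hat y(s)\|_E,\qquad\|\hat y(t)\|_{E_-}\lesssim\|\hat y(s)\|_{E_-}.
\]
\end{lemma}

\begin{proof}
After translating and reversing time we may take $s=0$. Write $\hat y(0)=(y_0,y_1)$. The map $w\mapsto Q^*w-(B^*w)'$ is a lower-order term, with $Q^*w$ measured in $W^{1,1}(I;V^*)$. Solving for $y-y_0$ gives existence, uniqueness and the first estimate. The formula for $b_p$ is an integration by parts. If $g=0$, then $w=Jy$ satisfies $(Cw')(0)=C(0)y_0$ and
\[
(Cw')'+Aw-(C'+B^*)w'+J(Q^*w'-A'w)=y_1-B^*(0)y_0.
\]
The added terms are again of lower order, so $\|w\|_{\Y0}\lesssim\|y_0\|_H+\|y_1\|_{V^*}$. This bounds $y=w'$ in $H$. The equation then bounds $Cy'=(Cw')'-C'w'$ in $V^*$.
\end{proof}

Solutions of~\eqref{eq:adjoint} with $g=0$ will be called \emph{free waves}. The lemma also removes the hypotheses $k\ge2$ and $Q^*\in L^\infty(I;\LL(V,H))$ from \cite[Theorem~2.9]{Ger19}.

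\begin{corollary}\label{cor:adjoint}
Let $g\in L^2(I;H)$, and let $y$ solve~\eqref{eq:adjoint} with $\hat y(T)=0$. Then $(g,\partial S(p)[h])_{L^2(I;H)}=-b_h(S(p),y)$.
\end{corollary}

\begin{proof}
For $v\in\Y1$, Lemma~\ref{lem:adjoint} and~\eqref{eq:weak} give $\int(g,\Theta_p(h)v)\dt=-b_h(v,y)$. Both sides are continuous in $v\in\Y0$.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

For the rest of Section~\ref{sec:abstract} we assume $V\ne H$, and we fix $p\in D^{(k)}$ such that $u=S(p)$ is not constant in time. If $u_0=0$ and $f\neq0$, every $p$ has this property.

\begin{theorem}\label{thm:sharp}
Consider $S$ as a function of $A$ alone or of $C$ alone.
\begin{enumerate}[(i)]
\item For $1\le m\le k+2$, $S$ is not $m$ times Fr\'echet-differentiable at $p$ as a map into $H^{k+2-m}(I;H)$, and hence not as a map into $\Y{k+1-m}$.
\item For $0\le m\le k+1$, the derivative $\partial^mS$ is not uniformly continuous on any neighbourhood of $p$, even if its values are measured in $H^{k+1-m}(I;H)$.
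\item For $1\le m\le k+1$ and real $s>k+1-m$, $S$ is not of class $C^m$ into $H^s(I;H)$ on any neighbourhood of $p$.
\end{enumerate}
\end{theorem}

So Theorem~\ref{thm:smooth} admits neither a H\"older continuous top derivative nor a fractional gain in the target space.

The proof needs two lemmas. A direction $(\bar A,0,0,0)$ or $(0,0,\bar C,0)$ is said to be of \emph{type $A$} or \emph{type $C$}, and we identify it with its nonzero component. From now on, estimates involving an index $n$ are meant for all large $n$. Given frequencies $\omega_n\to\infty$, put
\[
\nu_n(v)=\|v\|_{\Y0}+\omega_n\|v\|_{C(I;H)}.
\]
For smooth scalar $\chi$ we have
\begin{equation}\label{eq:cutoff}
b_p(v,\chi z)-b_p(\chi v,z)=\int\chi'\big[(Cv,z')-(Cv',z)-(Bv,z)\big]\dt.
\end{equation}
If $\chi'\in C_c^\infty(0,T)$ and $\nu_n(v),\nu_n(z)\lesssim1$, integration by parts turns this into
\begin{equation}\label{eq:wronski}
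b_p(v,\chi z)-b_p(\chi v,z)=2\!\int\!\chi'(Cv,z')\dt+O(\omega_n^{-2})=-2\!\int\!\chi'(Cv',z)\dt+O(\omega_n^{-2}).
\end{equation}

Let $0<t_1<t_2<T$. A \emph{resonant sequence} in $(t_1,t_2)$ consists of frequencies $\omega_n\to\infty$, free waves $y_n$, and directions $g_n$ of one type. The $g_n$ must be smooth in time and supported in a fixed compact subset of $(t_1,t_2)$, and we require
\[
\|g_n^{(i)}\|_{L^\infty}\le c_i\,\omega_n^i\quad(i\ge0),\qquad\nu_n(y_n)\lesssim1,\qquad|b_{g_n}(u,y_n)|\gtrsim1.
\]

\begin{lemma}\label{lem:resonance}
If $u$, respectively $u'$, does not vanish identically on $(t_1,t_2)$, then there is a resonant sequence of type $A$, respectively $C$, in this interval.
\end{lemma}

\begin{proof}
Since $V\ne H$, the spectral theorem provides $\omega_n\to\infty$ and $\varphi_n$ with $\|\varphi_n\|_H=1$, $\|\varphi_n\|_V\le2\omega_n$ and $\|\varphi_n\|_{V^*}\le1/\omega_n$. We drop the index $n$. Regard $\varphi$ as a constant function, put $v=R_p\varphi$, and let $y$ be the free wave with $\hat y(0)=(\varphi/\omega,0)$. By Lemmas~\ref{lem:scale} and~\ref{lem:adjoint}, $\nu(v),\nu(y)\lesssim1$, and both $Cv'$ and $Cy'$ are $O(1/\omega)$ in $C(I;V^*)$. In particular $y'(t)\rightharpoonup0$ in $H$ for each $t$.

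If $\chi(0)=1$ and $\chi(T)=0$, then $b_p(v,\chi y)=1/\omega$ by~\eqref{eq:weak}, while $b_p(\chi v,y)=0$. By~\eqref{eq:wronski}, the bounded functions $\omega(Cv',y)$ and $-\omega(Cv,y')$ therefore tend to $1/2$ weakly$^*$ in $L^\infty(I)$.

For type $A$ let $a=\omega Cv'$, regarded as $V^*$-valued, and $U=u$. For type $C$ let $a=\omega Cv$, regarded as $H$-valued, and $U=u'$. In both cases $\|a\|_{L^\infty}\lesssim1$ and $\|a'\|_{L^1}\lesssim\omega$. Choose $t_0\in(t_1,t_2)$ with $\zeta=U(t_0)\ne0$, and a nonzero $\beta\ge0$ in $C_c^\infty(t_1,t_2)$ supported where $(\zeta,U)>0$. The direction $\tilde g=\beta\,(a\otimes\zeta+\zeta\otimes a)$ satisfies
\[
b_{\tilde g}(u,y)\to\tfrac12\int\beta\,(\zeta,U)\dt>0,
\]
because the term containing $(\zeta,y)$, respectively $(\zeta,y')$, tends to zero. Take $g=\kappa_{1/(L\omega)}*\tilde g$. Since $\|g-\tilde g\|_{L^1}\lesssim1/L$, a large fixed $L$ gives the claim.
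\end{proof}

Given a resonant sequence, a \emph{detuning sequence} consists of directions $e_n$ of the same type with $\|e_n\|_{\X k}=o(\omega_n)$. They must converge uniformly on $[t_1,t_2]$ to some $e$ for which one of the following holds on that interval.
\begin{enumerate}[(a)]
\item $e+\zeta\otimes\zeta$ is uniformly coercive, for some continuous $\zeta$ with values in $V^*$ (type $A$) or $H$ (type $C$).
\item The type is $A$, $B=Q=0$, $e\ge0$, and $|\dup{g_n^{(i)}v}z|\lesssim\omega_n^i\|v\|_V\dup{ez}z^{1/2}$ for $i=0,1$ and $v,z\in V$.
\end{enumerate}
Alternative (b) is needed only for the Lam\'e coefficient $\lambda$.

We also need smooth approximations $\phi_n$ of $u$ with
\begin{equation}\label{eq:phi}
\begin{gathered}
\|u-\phi_n\|_{\Y i}=o(\omega_n^{i-k})\quad(0\le i\le k),\\
\|\phi_n\|_{\Y{k+1}}=o(\omega_n),\qquad\|\phi_n\|_{\Y i}\le c_i\,\omega_n^i\quad(i\ge0).
\end{gathered}
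\end{equation}
To obtain them, extend $u$ beyond $I$ by higher-order reflection. Then convolve at scale $1/\omega_n$ with a $C_c^\infty$ kernel of integral one whose moments of order $1,\dots,k$ vanish. The estimates follow from Taylor's formula and the uniform continuity of the highest derivatives of $u$.

\begin{lemma}\label{lem:key}
Let a resonant sequence, a detuning sequence and $m\ge1$ be given. There is $K>0$ with the following property. For any null sequence $\alpha_n>0$ put
\begin{gather*}
h_n=\alpha_n\omega_n^{-k-1}g_n,\qquad q_{n,i}=p+\frac{iK}{\omega_n}e_n,\\
\Delta_n=\sum_{i=0}^m(-1)^i\binom mi\big(S(q_{n,i}+h_n)-S(q_{n,i})\big).
\end{gather*}
Then $\|\Delta_n\|_{H^s(I;H)}\gtrsim\alpha_n\omega_n^{s-k-1}$ for $0\le s\le k+1$.
\end{lemma}

\begin{proof}
We drop the index $n$, except in $e_n$. Constants are independent of $K$ and $(\alpha_n)$, and also of a parameter $L\ge1$ until it is fixed. How large $n$ must be may depend on all of these. Note that $q_i\to p$ in $\X k$ and $\|h\|_{\X k}\lesssim\alpha$.

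\emph{Step 1: the excited waves.} Let $v_i=-\omega^{-1}R_{q_i}M_g\phi$. By~\eqref{eq:phi} and the product rule, $\|M_g\phi\|_G\lesssim1$ and $\|M_g\phi\|_{\GG0}\lesssim\omega$. Hence
\begin{equation}\label{eq:vi}
\|v_i\|_{\Y0}+\omega\|v_i\|_{\Y{-1}}\lesssim1,\qquad b_{q_i}(v_i,z)=-\omega^{-1}b_g(\phi,z)\quad\text{if }z(T)=0.
\end{equation}
Put $d=\omega^k\Delta/\alpha$. Since $S(q_i+h)-\phi\to0$ in $\Y0$, identity~\eqref{eq:diffS} and Lemma~\ref{lem:scale} with $j=-1$ show that
\begin{equation}\label{eq:d}
\Big\|d-\sum_i(-1)^i\tbinom miv_i\Big\|_{C(I;H)}=o(1/\omega).
\end{equation}

\emph{Step 2: filtering in time.} Choose $\chi$ with $\chi'\in C_c^\infty(t_1,t_2)$, $\chi(T)=0$ and $\chi=1$ near the supports of all $g_n$. Choose $\theta\in C_c^\infty(t_1,t_2)$ equal to $1$ on these supports and on that of $\chi'$. Put
\[
\psi=\kappa_{1/(L\omega)}-\kappa_{L/\omega},\qquad\Pi v=\theta\,(\psi*v),\qquad w_i=\Pi v_i.
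\]
Then $\nu(w_i)\lesssim1$. We claim that
\begin{equation}\label{eq:quasi}
|b_{q_i}(w_i,z)|\lesssim L\,\nu(z)/\omega\qquad(z\in\Y0).
\end{equation}
By~\eqref{eq:cutoff}, moving $\theta$ onto $z$ costs $O(\nu(z)/\omega)$. Moving a translation by $\tau$, $|\tau|\le L/\omega$, from $v_i$ onto $\theta z$ costs $O(|\tau|\nu(z))$, because $q_i$ is bounded in $W^{1,1}$. What remains is $O(\nu(z)/\omega)$ by~\eqref{eq:vi}. Integration against $\psi(\tau)$ proves~\eqref{eq:quasi}.

It follows that $b_p(w,w)\to0$ for each fixed linear combination $w$ of the $w_i$. The terms with $B$ and $Q$ are $O(1/\omega)$, so
\begin{equation}\label{eq:equi}
\int\dup{Aw}w-(Cw',w')\dt\to0.
\end{equation}

\emph{Step 3: $w_0$ is not small.} We have $b_p(\chi v_0,y)=0$ and $\omega\,b_p(v_0,\chi y)=-b_g(u,y)+o(1)$. With $\Gamma=\chi'Cy'$, formula~\eqref{eq:wronski} therefore gives
\[
\Big|\int(v_0,\Gamma)\dt\Big|\gtrsim1/\omega.
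\]
In $C(I;H)$ we have $\Gamma=O(1)$ and, integrating by parts, $J\Gamma=O(1/\omega)$. Thus $|\int(v,\Gamma)\dt|\lesssim\|v\|_{H^1(I;H)}/\omega$ for every $v$. In particular $\|v_0\|_{\Y0}\gtrsim1$. On the support of $\Gamma$,
\[
v_0-w_0=\big(v_0-\kappa_{1/(L\omega)}*v_0\big)+\theta\,(\kappa_{L/\omega}*v_0).
\]
The first term is uniformly $O(1/(L\omega))$ in $H$, and the second is $O(1/L)$ in $H^1(I;H)$. For large $L$ we conclude $|\int(w_0,\Gamma)\dt|\gtrsim1/\omega$. Hence $\|w_0'\|_{L^2(I;H)}\gtrsim1$, and by~\eqref{eq:equi} also $\|w_0\|_{L^2(I;V)}\gtrsim1$.

\emph{Step 4: for large $L$ we have}
\begin{equation}\label{eq:diag}
|b_{e_n}(w_0,w_0)|\gtrsim1.
\end{equation}
It suffices to prove this for $e$.

In case (a), note that $w_0(t)\rightharpoonup0$ in $V$ for each $t$. By Lemma~\ref{lem:scale}(iii) and~\eqref{eq:vi}, $Cv_0'\to0$ in $C(I;V^*)$. Since $v_0'$ is bounded in $H$, it tends to zero weakly, uniformly in time, and so $w_0'(t)\rightharpoonup0$ in $H$. By dominated convergence the contribution of $\zeta\otimes\zeta$ tends to zero. Now~\eqref{eq:diag} follows from coercivity and Step~3.

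In case (b), $v_0$ solves $(Cv_0')'+Av_0=\tilde f$ with zero initial values, where $\tilde f=-g\phi/\omega$ satisfies $\|\tilde f^{(i)}\|_{C(I;V^*)}\lesssim\omega^{i-1}$ for $i\le2$. By~\eqref{eq:work} there is $t\in I$ such that $\tilde\Gamma=1_{[0,t]}\tilde f'$ satisfies
\[
1\lesssim\|v_0\|_{\Y0}^2\lesssim\omega^{-1}+\Big|\int\dup{\tilde\Gamma}{v_0}\Big|.
\]
The total variation of $\tilde\Gamma$ is $O(\omega)$ and $J\tilde\Gamma=O(1/\omega)$, so $\|\tilde\Gamma-\psi*\tilde\Gamma\|_{L^1(I;V^*)}\lesssim1/L$. Moreover $\int\dup{\psi*\tilde\Gamma}{v_0}=\int\dup{\tilde\Gamma}{w_0}$, which is $O(b_e(w_0,w_0)^{1/2})$ by (b). This proves~\eqref{eq:diag}. We now fix $L$.

\emph{Step 5: detuned waves are almost orthogonal.} The form $b_p(v,z)$ is symmetric up to $O(\nu(v)\nu(z)/\omega)$. For $i\ge1$, estimate~\eqref{eq:quasi} thus gives
\[
\frac{iK}\omega\,b_{e_n}(w_i,w_0)=b_{q_i}(w_i,w_0)-b_p(w_0,w_i)+O(1/\omega)=O(1/\omega).
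\]
So $|b_{e_n}(w_i,w_0)|\lesssim1/K$. Let $w=\sum_i(-1)^i\binom miw_i$. By~\eqref{eq:diag} we can fix $K$ so large that $|b_{e_n}(w,w_0)|\gtrsim1$. Together with~\eqref{eq:equi} this implies $\|w'\|_{L^2(I;H)}\gtrsim1$.

Finally, $\|(\Pi v)'\|_{L^2(I;H)}\lesssim\omega^{1-s}\|v\|_{H^s(I;H)}$ holds for $s=0$ and $s=1$, and by interpolation in between. With $s=0$ and~\eqref{eq:d} we get $\|(\Pi d)'\|_{L^2}\gtrsim1$. Hence $\|d\|_{H^s}\gtrsim\omega^{s-1}$ for $s\le1$. For $s>1$ the same bound follows from $1\lesssim\|d\|_{H^1}\lesssim\|d\|_{L^2}^{1-1/s}\|d\|_{H^s}^{1/s}$ and $\|d\|_{L^2}\lesssim1/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take a resonant sequence of the required type from Lemma~\ref{lem:resonance}. Let $e_n=e$ be the Riesz map of $V$ or the identity of $H$.

(i) Choose $\alpha_n=1/\omega_n$. Then $\Delta_n$ is a difference of $S$ of order $m+1$, taken at points within $O(1/\omega_n)$ of $p$. Such a difference annihilates polynomials of degree at most $m$. If $S$ were $m$ times differentiable at $p$, Taylor's theorem would give $\|\Delta_n\|_{H^{k+2-m}}=o(\omega_n^{-m})$. Lemma~\ref{lem:key} bounds this norm from below by a multiple of $\omega_n^{-m}$.

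(ii) Suppose that $\partial^mS$ has a modulus of continuity $\varpi$ near $p$. Then all differences of order $m+1$ with step $Ke/\omega_n$ near $p$ are $O(\omega_n^{-m}\varpi(c/\omega_n))$. Lemma~\ref{lem:key}, applied with $m+1$, gives $\alpha_n\lesssim\varpi(c/\omega_n)$. This is false if $\alpha_n$ tends to zero slowly enough.

(iii) We may assume $s\le k+1$. A locally bounded $m$-th derivative gives $\|\Delta_n\|_{H^s}\lesssim\omega_n^{-m}$. This contradicts Lemma~\ref{lem:key} with $\alpha_n=1/\log\omega_n$.
\end{proof}

\subsection{The Tangential Cone Condition}\label{sec:tcc}

To violate~\eqref{eq:tcc} we detune the excited wave while leaving $u$ almost unchanged. The following theorem includes $Z=L^2(I;H)$.

\begin{theorem}\label{thm:tcc}
Let $-1\le j\le k-1$, and let $Z$ be a normed space with $\Y j\hookrightarrow Z\hookrightarrow H^{j+1}(I;H)$. For every $\eta<\infty$, each neighbourhood of $p$ in $D^{(k)}$ contains $q,\tilde q$ that violate~\eqref{eq:tcc} in the norm of $Z$. They can be chosen to differ from $p$ only in $A$, or only in $C$.
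\end{theorem}

\begin{proof}
Let $\vartheta\in C_c^\infty(0,T)$ be supported where $u\ne0$, respectively $u'\ne0$, and equal to $1$ on some interval $[t_1,t_2]$. Take a resonant sequence in $(t_1,t_2)$ and put
\[
e_n=\vartheta\Big(A-\frac{A\phi_n\otimes A\phi_n}{\dup{A\phi_n}{\phi_n}}\Big),\qquad\text{respectively}\qquad e_n=\vartheta\Big(C-\frac{C\phi_n'\otimes C\phi_n'}{(C\phi_n',\phi_n')}\Big).
\]
Then $M_{e_n}\phi_n=0$. The denominators are bounded away from zero on the support of $\vartheta$. By~\eqref{eq:phi} the $e_n$ are bounded in $C^k$. In $e_n^{(k+1)}$ the highest derivatives of $A$, $C$ and $\phi_n$ occur linearly, so $\|e_n\|_{\X k}=o(\omega_n)$. Hence $(e_n)$ is a detuning sequence satisfying (a).

Choose a null sequence $\alpha_n>0$ with $\|u-\phi_n\|_{\Y{j+1}}=o(\alpha_n\omega_n^{j+1-k})$, which is possible by~\eqref{eq:phi}. Take $K$ and $h_n$ from Lemma~\ref{lem:key} with $m=1$. Fix $K'\ge K$, and for $0\le s\le2K'$ put
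\[
q_n(s)=p+se_n/\omega_n,\qquad\gamma_n(s)=\alpha_n^{-1}\omega_n^{k-j}\big(S(q_n(s)+h_n)-u\big).
\]
By~\eqref{eq:diffS} and Lemma~\ref{lem:scale},
\begin{align*}
\|S(q_n(s)+h_n)-S(q_n(s))\|_{\Y j}&\lesssim\|h_n\|_{\X j}\lesssim\alpha_n\omega_n^{j-k},\\
\|S(q_n(s))-u\|_{\Y j}&=\frac s{\omega_n}\|\Theta_{q_n(s)}(e_n)(u-\phi_n)\|_{\Y j}=o(\alpha_n\omega_n^{j-k}).
\end{align*}
In the second line we may cut off $u-\phi_n$ near $t=0$, where $e_n$ vanishes. Thus $\|\gamma_n(s)\|_Z\le c_1$ for large $n$. By Lemma~\ref{lem:key}, $\|\gamma_n(K)-\gamma_n(0)\|_Z\ge c_2>0$. Neither constant depends on $K'$.

By Theorem~\ref{thm:smooth}, $\gamma_n$ is a $C^1$ curve in $Z$. If~\eqref{eq:tcc} held near $p$, then for $0\le s\le K$ and large $n$
\[
K'\|\gamma_n'(s)\|_Z\le(1+\eta)\|\gamma_n(s+K')-\gamma_n(s)\|_Z\le2(1+\eta)c_1.
\]
Integration gives $c_2\le2(1+\eta)c_1K/K'$, which is false for large $K'$.
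\end{proof}

\section{Application to Linear Elasticity}\label{sec:elastic}

Let $\Omega\subset\R^3$ be a bounded domain and $\epsilon(u)=(Du+Du^\top)/2$. As in~\cite{Ger19} we consider
\[
(\rho u')'-\divv\big(2\mu\,\epsilon(u)+\lambda\divv u\,I_3\big)=f
\]
with zero initial and boundary values, and we assume $0\ne f\in\GG{k-1}$. Here $V=H_0^1(\Omega,\R^3)$, $H=L^2(\Omega,\R^3)$, $B=Q=0$, and
\[
Cv=\rho v,\qquad\dup{Av}z=\int_\Omega2\mu\,\epsilon(v):\epsilon(z)+\lambda\divv v\divv z\dx.
\]
The coefficients belong to $W^{(k)}=W^{k+1,r}(I;L^\infty(\Omega))$. We restrict them to the open set on which $\rho$, $\mu$ and $2\mu+3\lambda$ are uniformly positive. By Korn's inequality, the bounded linear map $P:(\lambda,\mu,\rho)\mapsto(A,0,C,0)$ takes this set into $D^{(k)}$. The forward operator is $F=S\circ P$.

\subsection{Properties of the Forward Operator}

The rank-two directions of Lemma~\ref{lem:resonance} are not in the range of $P$. We construct substitutes in a setting that also covers Section~\ref{sec:maxwell}.

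Let $V$ be a closed subspace of $H_0^1(\Omega,\R^3)$, let $H$ be its closure in $L^2$, and let $B=Q=0$. Let $\mathcal D$ be either $\partial_t$ or a first-order operator in $x$ with constant coefficients. A scalar function $c(t,x)$ defines a direction $g[c]$, of type $C$ or $A$ respectively, through
\[
b_{g[c]}(v,z)=\mp\int_0^T\!\!\int_\Omega c\;\mathcal Dv\cdot\mathcal Dz\dx\dt.
\]
Fix $t_0\in(0,T)$, and put $\beta=(1+|\mathcal Du(t_0)|)^{-1}$ and $a=\beta\,\mathcal Du(t_0)$, so that $|a|\le1$. Define a bounded operator $\Phi:E\to L^2(\Omega)$ by
\[
\Phi(y_0,y_1)=a\cdot C(t_0)^{-1}y_1\quad\text{if }\mathcal D=\partial_t,\qquad\Phi(y_0,y_1)=a\cdot\mathcal Dy_0\quad\text{otherwise}.
\]
We write $\psi_\xi(x)=\cos(\xi\cdot x)$, and use $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ as well.

\begin{lemma}\label{lem:multiplier}
Assume the following.
\begin{itemize}
\item[(P1)] $\sup_{\|d\|_E\le1}(\Phi d,\psi_\xi)\ge c_0>0$ for all large $\xi$ in some nonempty open cone.
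\item[(P2)] For each $\delta>0$ there is $c_\delta$ such that $|(\Phi d,\psi_\xi)|\le\delta\|d\|_E+c_\delta|\xi|\,\|d\|_{E_-}$ whenever $d\in E$ and $|\xi|\ge c_\delta$.
\end{itemize}
Then there is a resonant sequence of the form $g[c_n]$, with $\|\partial_t^ic_n\|_{L^\infty}\lesssim\omega_n^i$ for each $i$.
\end{lemma}

\begin{proof}
Enclose $\Omega$ in a cube of side $\ell$, and shrink the cone so that it lies in an open half-space. Let $\Xi$ be the set of $\xi\in\frac{2\pi}\ell\mathbb Z^3$ in the cone with $n\le|\xi|\le2n$. Then $\#\Xi\gtrsim n^3$, and the $\psi_\xi$, $\xi\in\Xi$, are orthogonal on the cube with equal norms. Put $\omega=Ln$, where $L$ will be fixed below.

Let $(\varphi_l)$ be an orthonormal basis of $H$ with $(\varphi_l,\cdot)_V=s_l^2(\varphi_l,\cdot)$ and $s_l$ nondecreasing. Comparison with the cube by the min-max principle gives $s_l\gtrsim l^{1/3}$. Let $(d_l)$ enumerate the vectors $(\varphi_i/s_i,0)$ and $(0,\varphi_i)$ with $s_i\le\omega$. They are orthonormal in $E$ and orthogonal in $E_-$. With $\mathcal P$ the projection onto their span, we have
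\begin{equation}\label{eq:weyl}
\sum_l\|d_l\|_E^2\lesssim\omega^3,\qquad\sum_l\|d_l\|_{E_-}^2\lesssim\omega,\qquad\|d-\mathcal Pd\|_{E_-}\le\|d\|_E/\omega.
\end{equation}

Let $U(t):\hat y(0)\mapsto\hat y(t)$ be the propagator of the free waves, and let $\tilde U(t)d=(\kappa_{1/\omega}*U(\cdot)d)(t)$. We consider $t\in I_0=[t_0,t_0+\tau]\subset(0,T)$; the constants below do not depend on $t$ or $\tau$. Free waves satisfy $\hat y'=(y',-Ay)$, so $\|\hat y'\|_{E_-}\lesssim\|\hat y\|_E$. With Lemma~\ref{lem:adjoint} and~\eqref{eq:weyl} it follows that $\tilde U(t)\mathcal P-U(t)$ has norm $O(1)$ on $E$ and norm $O(1/\omega)$ from $E$ to $E_-$.

Given $\xi\in\Xi$, condition (P1) and Lemma~\ref{lem:adjoint} provide $d$ with $\|d\|_E\lesssim1$ and $(\Phi U(t)d,\psi_\xi)\ge c_0$. By (P2),
\[
(\Phi\tilde U(t)\mathcal Pd,\psi_\xi)\ge c_0-O(\delta+c_\delta/L)\ge c_0/2,
\]
if we fix first $\delta$ and then $L$. Put $f_l=\Phi\tilde U(t)d_l$ and $m_{l\xi}=(f_l,\psi_\xi)$. We have shown that $\sum_lm_{l\xi}^2\gtrsim1$ for each $\xi\in\Xi$. By Bessel's inequality, the matrix $(m_{l\xi})$ has operator norm $O(1)$. Since $|\psi_\xi|\le1$,
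\[
\#\Xi\lesssim\sum_{l,\xi}m_{l\xi}^2=\int_\Omega\sum_{l,\xi}m_{l\xi}f_l\psi_\xi\dx\lesssim(\#\Xi)^{1/2}\int_\Omega\Big(\sum_lf_l^2\Big)^{1/2}\dx.
\]
So the last integral is $\gtrsim\omega^{3/2}$ for each $t\in I_0$.

By Khintchine's inequality, the mean of $|\sum_l\pm f_l|$ over all signs is at least a constant times $(\sum_lf_l^2)^{1/2}$. Integrating over $I_0\times\Omega$, we find signs for which the free wave with $\hat y(0)=\omega^{-3/2}\sum_l\pm d_l$ satisfies
\[
\|\kappa_{1/\omega}*\Phi\hat y\|_{L^1(I_0\times\Omega)}\gtrsim\tau.
\]
Moreover $\nu_n(y)\lesssim1$, by~\eqref{eq:weyl} and Lemma~\ref{lem:adjoint}. Put
\[
\tilde c=\kappa_{1/\omega}*\big(1_{I_0}\sign(\kappa_{1/\omega}*\Phi\hat y)\big),\qquad c_n=\beta\tilde c.
\]
Then $c_n$ obeys the required bounds, and $\int(\tilde c,\Phi\hat y)\dt\gtrsim\tau$. Finally,
\[
\|\beta\,\mathcal Du(t)\cdot\mathcal Dy(t)-\Phi\hat y(t)\|_{L^1(\Omega)}\lesssim\|\mathcal Du(t)-\mathcal Du(t_0)\|_{L^2}+\|C(t)-C(t_0)\|,
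\]
which tends to zero as $t\to t_0$. For a small fixed $\tau$ we obtain $|b_{g[c_n]}(u,y)|\gtrsim\tau$.
\end{proof}

\begin{theorem}\label{thm:elastic}
For $0\le m\le k+1$, $F$ is of class $C^m$ into $\Y{k-m}$. At every point $(\lambda,\mu,\rho)$, statements (i)--(iii) of Theorem~\ref{thm:sharp} hold for $F$ as a function of $\rho$ alone and of $\mu$ alone. They hold for $\lambda$ alone if and only if $u=F(\lambda,\mu,\rho)$ satisfies $\divv u\not\equiv0$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:smooth}. If $\divv u\equiv0$, then $u$ solves the equation for every $\lambda$, so $F(\cdot,\mu,\rho)$ is constant. In the remaining cases take $\mathcal D=\partial_t$, $\sqrt2\,\epsilon$ or $\divv$, and choose $t_0$ with $\mathcal Du(t_0)\ne0$. We verify (P1) and (P2), using that $\psi_\xi^2\to1/2$ weakly$^*$ as $|\xi|\to\infty$. Write $d=(y_0,y_1)$.

For $\rho$ we have $(\Phi d,\psi_\xi)=(y_1,\psi_\xi a/\rho(t_0))$, which gives (P1). For (P2), approximate $a/\rho(t_0)$ in $L^2$ by $\zeta\in C_c^\infty(\Omega,\R^3)$ and use $\|\psi_\xi\zeta\|_V\lesssim|\xi|$.

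For $\mu$ and $\lambda$ we have $(\Phi d,\psi_\xi)=\int\psi_\xi\,\tilde a:Dy_0\dx$ with a bounded matrix field $\tilde a\ne0$, namely $\sqrt2\,a$ or $aI_3$. Approximating $\tilde a$ by a $C_c^\infty$ field and integrating by parts gives (P2). For $\zeta\in C_c^\infty(\Omega,\R^3)$, the function $y_0=|\xi|^{-1}\sin(\xi\cdot x)\zeta$ is bounded in $V$ and yields the value $\frac1{2|\xi|}\int(\tilde a\xi)\cdot\zeta\dx+o(1)$. For suitable $\zeta$ the integral is a nonzero linear form in $\xi$. This gives (P1).

Thus Lemma~\ref{lem:multiplier} applies. The constant sequence $e_n=g[1]$ satisfies (a) for $\rho$ and, by Korn's inequality, for $\mu$. It satisfies (b) for $\lambda$. The proof of Theorem~\ref{thm:sharp} now applies, with all perturbations made in the chosen coefficient.
\end{proof}

\subsection{The Tangential Cone Condition}

The detuning in Theorem~\ref{thm:tcc} is not given by a coefficient. For the Lam\'e coefficients we can use instead the laminates and oscillating test functions of homogenization theory~\cite{Tar09}.

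\begin{theorem}\label{thm:elastictcc}
Let $k\ge1$ and $\eta<1$. In the norm of $L^2(I;H)$, condition~\eqref{eq:tcc} fails for $F$ in every neighbourhood of every point, already for time-independent perturbations of $\mu$. The same is true for $\lambda$ if $\divv u\not\equiv0$.
\end{theorem}

\begin{proof}
Suppose the condition holds. Fix $i\in\{1,2,3\}$ and a small $\delta>0$, and add $\delta\cos(nx_i)$ to the coefficient. Let $A_n$ and $u_n$ be the resulting operator and solution, and let $v_n$ be the derivative of $F$ in this direction.

The $v_n$ are bounded in $\Y0$, hence relatively compact in $L^2(I;H)$. By Corollary~\ref{cor:adjoint} and the Riemann--Lebesgue lemma they tend to zero weakly, and so strongly. Now~\eqref{eq:tcc} gives $(1-\eta)\|u_n-u\|\le\|v_n\|\to0$. Since the $u_n$ are bounded in $\Y1$, they converge to $u$ weakly in $L^2(I;V)$ and, by interpolation, strongly in $H^1(I;H)$. By~\eqref{eq:weak},
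\begin{equation}\label{eq:flux}
\int\dup{A_nu_n-Au}{z_n}\dt=\int(C(u_n-u)',z_n')\dt\to0
\end{equation}
for every bounded sequence $z_n\in\Y0$ with $z_n(T)=0$.

With $z_n=(T-t)(u_n-2u)$ this yields
\[
\int(T-t)\dup{A_n(u_n-u)}{u_n-u}\dt=\int\dup{A_nu_n}{z_n}+(T-t)\dup{A_nu}u\dt\to0.
\]
So $u_n\to u$ in $L^2_{\rm loc}(0,T;V)$. Next take $z_n=n^{-1}\sin(nx_i)\zeta$ with $\zeta\in C_c^\infty((0,T)\times\Omega,\R^3)$. Let $\Sigma=2\epsilon(u)$, respectively $\Sigma=\divv u\,I_3$, and let $\Sigma_i$ be its $i$-th column. Then~\eqref{eq:flux} implies
\[
0=\lim_{n\to\infty}\int\dup{(A_n-A)u}{z_n}\dt=\frac\delta2\iint\Sigma_i\cdot\zeta\dx\dt.
\]
As $i$ and $\zeta$ are arbitrary, $\Sigma=0$. This is a contradiction.
\end{proof}

\section{Application to Electrodynamics}\label{sec:maxwell}

The second model of~\cite{Ger19} is
\[
(\varepsilon u')'+\curl(\mu^{-1}\curl u)=f
\]
with zero initial values, in the space $V=\{v\in H_0^1(\Omega,\R^3):\divv v=0\}$. To obtain a Gelfand triple we let $H$ be the closure of $V$ in $L^2(\Omega,\R^3)$. The operators are
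\[
(Cv,z)=\int_\Omega\varepsilon\,v\cdot z\dx,\qquad\dup{Av}z=\int_\Omega\mu^{-1}\curl v\cdot\curl z\dx.
\]
They are coercive for uniformly positive $\varepsilon,\mu\in W^{(k)}$, because $\|\curl v\|_{L^2}=\|Dv\|_{L^2}$ on $V$. Let $0\ne f\in\GG{k-1}$ and $F(\varepsilon,\mu)=u$.

\subsection{Properties of the Forward Operator}

\begin{theorem}
For $0\le m\le k+1$, $F$ is of class $C^m$ into $\Y{k-m}$. At every point $(\varepsilon,\mu)$, statements (i)--(iii) of Theorem~\ref{thm:sharp} hold for $F$ as a function of $\varepsilon$ alone and of $\mu$ alone.
\end{theorem}

\begin{proof}
Inversion is a smooth diffeomorphism of the set of uniformly positive elements of the Banach algebra $W^{(k)}$. We may therefore use $\mu^{-1}$ as the parameter, and then the operators depend linearly on the parameters. As in Theorem~\ref{thm:elastic}, it remains to verify (P1) and (P2) for $\mathcal D=\curl$ and $\mathcal D=\partial_t$, with $t_0$ chosen so that $a\ne0$.

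Let $\pi_\xi$ be the orthogonal projection of $\R^3$ onto $\xi^\perp$. For $\zeta\in C_c^\infty(\Omega,\R^3)$ put $\zeta_\xi=|\xi|^{-2}\curl(\psi_\xi\zeta)$. Then $\zeta_\xi$ and $\curl\zeta_\xi$ lie in $V$, with norms $O(1)$ and $O(|\xi|)$. In $L^2$ we have
\[
\curl\zeta_\xi=\psi_\xi\pi_\xi\zeta+O(|\xi|^{-1}),\qquad-|\xi|^{-2}\nabla\divv(\psi_\xi\zeta)=\psi_\xi(1-\pi_\xi)\zeta+O(|\xi|^{-1}).
\]
The choice $d=(\zeta_\xi,0)$, respectively $d=(0,C(t_0)\curl\zeta_\xi)$, gives $(\Phi d,\psi_\xi)=\frac12\int a\cdot\pi_\xi\zeta\dx+o(1)$. Take $\zeta$ with $\int a\cdot\zeta\dx>0$. The projections belonging to the three coordinate axes sum to $2I_3$, so (P1) holds in a cone around one of these axes.

For $\mathcal D=\curl$, condition (P2) follows by approximating $a$ and integrating by parts. For $\mathcal D=\partial_t$, choose $\zeta,\tilde\zeta\in C_c^\infty(\Omega,\R^3)$ close in $L^2$ to $a/\varepsilon(t_0)$ and $a$. For large $\xi$, the field $\psi_\xi a$ is then as close as we like in $L^2$ to
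\[
\varepsilon(t_0)\curl\zeta_\xi-|\xi|^{-2}\nabla\divv(\psi_\xi\tilde\zeta).
\]
Pair this with $C(t_0)^{-1}y_1\in H$. The gradient drops out, and the first term gives $(y_1,\curl\zeta_\xi)=O(|\xi|\,\|y_1\|_{V^*})$. This proves (P2).
\end{proof}

\subsection{The Tangential Cone Condition}

\begin{theorem}\label{thm:maxwelltcc}
Let $k\ge1$ and $\eta<1$. In the norm of $L^2(I;H)$, condition~\eqref{eq:tcc} fails for $F$ in every neighbourhood of every point, already for time-independent perturbations of $\mu$.
\end{theorem}

\begin{proof}
Suppose it holds, and let $\mu_n=\mu+\delta\cos(nx_i)$. The proof of Theorem~\ref{thm:elastictcc} applies up to and including~\eqref{eq:flux}. With $\Sigma=\mu^{-1}\curl u$ and $z_n=(T-t)u_n$ we obtain
\begin{multline*}
\iint\frac{T-t}{\mu_n}\,|\curl u_n-\mu_n\Sigma|^2\dx\dt\\
=\int(T-t)\Big(\dup{A_nu_n}{u_n}-2\dup{Au}{u_n}+\int_\Omega\mu_n|\Sigma|^2\dx\Big)\dt\to0.
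\end{multline*}
Hence $\curl(u_n-u)-\delta\cos(nx_i)\Sigma\to0$ in $L^2_{\rm loc}((0,T)\times\Omega)$. Pair this with $\nabla(n^{-1}\sin(nx_i)\zeta)$ for a scalar test function $\zeta$. The curl drops out, and the limit gives $\iint\Sigma_i\zeta\dx\dt=0$. As $i$ and $\zeta$ are arbitrary, $\curl u=0$. So $u=0$, which contradicts $f\ne0$.
\end{proof}

Theorems~\ref{thm:elastictcc} and~\ref{thm:maxwelltcc} rule out the cone condition with $L^2$ data for the joint identification of the coefficients in both models. We have not decided whether it can hold when the density, or the permittivity, is the only unknown.

\begin{thebibliography}{EGR23}
\bibitem[BSS13]{BSS13} K.~D. Blazek, C.~Stolk and W.~W. Symes. A mathematical framework for inverse wave problems in heterogeneous media. \emph{Inverse Problems} 29 (2013). arXiv:1211.4656.
\bibitem[CDS79]{CDS79} F.~Colombini, E.~De Giorgi and S.~Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 6 (1979).
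\bibitem[EGR23]{EGR23} M.~Eller, R.~Griesmaier and A.~Rieder. Tangential cone condition for the full waveform forward operator in the viscoelastic regime: the non-local case. CRC 1173 Preprint 2023/8, Karlsruhe, 2023.
\bibitem[ER21]{ER21} M.~Eller and A.~Rieder. Tangential cone condition and Lipschitz stability for the full waveform forward operator in the acoustic regime. \emph{Inverse Problems} 37 (2021).
\bibitem[Fri44]{Fri44} K.~O. Friedrichs. The identity of weak and strong extensions of differential operators. \emph{Trans. Amer. Math. Soc.} 55 (1944).
\bibitem[Ger19]{Ger19} T.~Gerken. Dynamic inverse wave problems -- Part II: Operator identification and applications. arXiv:1901.10253 (2019).
\bibitem[GG18]{GG18} T.~Gerken and S.~Gr\"utzner. Dynamic inverse wave problems -- Part I: Regularity for the direct problem. arXiv:1808.00804 (2018).
\bibitem[GL17]{GL17} T.~Gerken and A.~Lechleiter. Reconstruction of a time-dependent potential from wave measurements. \emph{Inverse Problems} 33 (2017). arXiv:1702.04120.
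\bibitem[HNS95]{HNS95} M.~Hanke, A.~Neubauer and O.~Scherzer. A convergence analysis of the Landweber iteration for nonlinear ill-posed problems. \emph{Numer. Math.} 72 (1995).
\bibitem[KR16]{KR16} A.~Kirsch and A.~Rieder. Inverse problems for abstract evolution equations with applications in electrodynamics and elasticity. \emph{Inverse Problems} 32 (2016).
\bibitem[KR19]{KR19} A.~Kirsch and A.~Rieder. Inverse problems for abstract evolution equations II: Higher order differentiability for viscoelasticity. \emph{SIAM J. Appl. Math.} 79 (2019).
\bibitem[KT05]{KT05} H.~Koch and N.~Tzvetkov. Nonlinear wave interactions for the Benjamin--Ono equation. \emph{Int. Math. Res. Not.} (2005).
\bibitem[LM72]{LM72} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications I}. Springer, 1972.
\bibitem[Sto00]{Sto00} C.~C. Stolk. \emph{On the Modeling and Inversion of Seismic Data}. PhD thesis, Universiteit Utrecht, 2000.
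\bibitem[Tar09]{Tar09} L.~Tartar. \emph{The General Theory of Homogenization}. Springer, 2009.
\end{thebibliography}

\end{document}
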